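\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exam}[lem]{Example}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand\setm{\smallsetminus}
\newcommand\rk{\operatorname{rk}}
\newcommand\Ups{\Upsilon}
\newcommand\s{\sigma}
\newcommand\fG{\mathfrak G}
\newcommand\K{\mathbf{K}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\bbQ{\mathbb{Q}}
\newcommand\e{\mathbf{b}}
\newcommand\0{\mathbf{0}}
\newcommand\x{\mathbf{x}}
\newcommand\y{\mathbf{y}}
\newcommand\z{\mathbf{z}}

\begin{document}

\title[The Rank of a Gain Signed Graph]{A Short Proof of the Rank Theorem for Gain Signed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
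Each edge of a gain signed graph has a vector.  Anderson, Su, and Zaslavsky found a combinatorial formula for the rank of any set of these vectors.  We prove their formula from the definitions, with one telescoping sum and one spanning tree.  The frame matroid of a signed graph, on which earlier proofs rest, comes out as a corollary.  The same argument gives the matroid for every abelian gain group without an element of order $2$, and that restriction is necessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A hyperplane whose equation involves two coordinates can be drawn as an edge between two vertices, and one would like to read the intersections of such hyperplanes from the resulting graph.  For the equations $x_j=\pm x_i$, Zaslavsky did so with the frame matroid of a signed graph \cite{SG}.  For the equations $x_j-x_i=c$ he did so with the lift matroid of a gain graph \cite{BG2,BG4}.  The deformed root system arrangements studied by Athanasiadis \cite{Athan} have equations $x_j\pm x_i=c$, which involve a sign and a gain at once.  Anderson, Su, and Zaslavsky \cite{ASZ} introduced gain signed graphs to describe them.  Their main theorem \cite[Theorem 4.2]{ASZ} says that the vectors of an edge set $S$ span a space of dimension
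$$
n-b(S)+\delta(S).
$$
Here $n$ counts vertices, $b(S)$ counts sign-balanced components, and $\delta(S)$ is $0$ or $1$ according as all sign circuits in $S$ have gain zero or not.  The flats, bases, circuits, and minors of their matroid are derived from this formula.

The original proof starts from the existence of the frame matroid and its representation by the signed incidence matrix \cite[Theorems 5.1 and 8B.1]{SG}.  A calculus of walks then determines when a single sign circuit has dependent vectors \cite[Sections 2.4 and 3]{ASZ}.  The passage from one circuit to an arbitrary set takes three cases, the last of which is settled by comparing two minimal dependencies to reach a contradiction.  More recently Walsh \cite{Walsh} recovered the theorem within a much more general theory.  He constructs elementary lifts of frame matroids of gain graphs over quotient groups, proves a representation theorem for them, and translates gain signed graphs into gain graphs over a semidirect product.

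We prove the theorem by computing the span itself.  Let $B$ consist of a spanning tree of each component of $S$, with one unbalancing edge added in each unbalanced component.  Then
$$
\operatorname{span}(\text{vectors of }S)=\operatorname{span}(\text{vectors of }B)\ \oplus\ \operatorname{span}(\text{gains of sign circuits in }S),
$$
and the summands have dimensions $n-b(S)$ and $\delta(S)$.  The identity is proved in Section~\ref{sec:vector} and the theorem is read off in Section~\ref{sec:rank}.  We need no theorem about signed graphs or their matroids, no rules for switching, reversing, or concatenating walks, and no division into cases according to $\delta(S)$.  Since the proof divides only by $2$, it also handles abstract abelian gains (Section~\ref{sec:abstract}).

The two ingredients are known, although we prove both.  The coefficients in Lemma~\ref{L:circuit} are the circuit flows of Bouchet \cite{Bouchet} and of Chen and Wang \cite{CW}, and the telescoping sum is a special case of \cite[Proposition 3.4]{ASZ}.  The set $B$ is one of Zaslavsky's bases of the frame matroid.  Qian \cite[Section 3]{Qian} and Chen \cite[Theorem 5.1]{Chen} use its fundamental circuits to generate flows, and the comparison of two fundamental circles that ends Lemma~\ref{L:tree} occurs in the proof of a switching theorem, \cite[Theorem 2.13]{ASZ}.  Our contribution is the direct-sum argument, which shows that these two ingredients suffice.

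\emph{Note on references.}  We quote the statements and numbering of \cite{ASZ} from its arXiv text.

\section{Technical introduction}\label{sec:tech}

This section contains only definitions.  They are those of \cite{ASZ}, in shorter notation.  A \emph{gain signed graph} $\Ups=(\Gamma,\s,\phi)$ has an underlying graph, signs, and gains, which we take up in that order.

\subsection{Graphs}\

The graph $\Gamma=(V,E)$ is finite, with $n:=|V|$.  An edge may have two ends (a \emph{link} or \emph{loop}), one end (a \emph{half edge}), or none (a \emph{loose edge}).  Parallel edges may occur.  A \emph{circle} is the edge set of a simple closed path, possibly a loop.  The \emph{components} of $S\subseteq E$ are those of $(V,S)$; an isolated vertex is a component, and a loose edge belongs to no component.  We abbreviate $S\cup\{e\}$ to $S+e$.

\subsection{Signed graphs}\

Each edge has a sign $\s(e)=\pm1$, half edges being negative and loose edges positive.  The sign of a path or circle is the product of its edge signs.  A \emph{negative figure} is a half edge or a negative circle.  A component without a negative figure is \emph{sign balanced}, and $b(S)$ is the number of sign-balanced components of $S$.

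A \emph{sign circuit} is a loose edge, a positive circle, or a \emph{handcuff}.  By a handcuff we mean two distinct negative figures with at most one common vertex, together with a connecting path $P$ that meets them only at its endpoints.  When the figures share a vertex, $P$ is that vertex.

\subsection{Orientation}\

We fix an \emph{orientation} $\tau$.  It gives the end of $e$ at $v$ a sign $\tau(v,e)$, so that
$$
\tau(v,e)\,\tau(w,e)=-\s(e)
$$
whenever $e$ is a link or loop with endpoints $v,w$.  For a loop, the two factors refer to its two different ends.

\subsection{Gains}\

Each edge, as oriented by $\tau$, has a \emph{gain} $\phi(e)$ in an additive abelian group.  The gain of a loose edge is also its gain as a sign circuit.  Any other sign circuit $C$ has a \emph{circuit walk}.  On a positive circle this goes around once.  On a handcuff it has the form
$$
C_1PC_2P^{-1},\qquad h_1PC_2P^{-1}h_1,\qquad\text{or}\qquad h_1Ph_2,
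$$
where $C_i$ denotes a figure that is a circle and $h_i$ one that is a half edge.  Thus a circuit walk is either a closed walk $u_0e_1u_1\cdots e_lu_l$ of positive sign, or a sequence $e_0u_0e_1\cdots e_lu_le_{l+1}$ in which $e_0$ and $e_{l+1}$ are half edges.  Put $s_i:=\s(e_1)\cdots\s(e_i)$ for $0\le i\le l$, so that $s_0=1$, and define
\begin{equation}\label{E:gain}
a_i:=-s_{i-1}\tau(u_{i-1},e_i)=s_i\tau(u_i,e_i),
\qquad
\phi(C):=\sum_i a_i\phi(e_i).
\end{equation}
The two expressions for $a_i$ agree on a link or loop; on a half edge we use the one that is defined.  This is the gain of \cite[Equations (2.1) and (2.2)]{ASZ}.  We fix one circuit walk for each $C$, and all our proofs apply to any such choice.

\begin{defn}
A sign circuit $C$ is \emph{neutral} when $\phi(C)=0$.  We call $S\subseteq E$ \emph{hyperbalanced}, and put $\delta(S):=0$, when all its sign circuits are neutral.  Otherwise we put $\delta(S):=1$.
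\end{defn}

\subsection{The extra point}\

The extended ground set is $E_\infty:=E+e_\infty$.  The \emph{extra point} $e_\infty$ has no effect on $b$, and every set that contains it has $\delta=1$.  Over a field its vector is $(1,\0)$.  In all three respects it is a loose edge of nonzero gain, so we regard it as one and need no separate proofs for $E_\infty$.

\section{The vector model}\label{sec:vector}

Let $R$ be a commutative ring in which $2$ is invertible, and let the gains lie in an $R$-module $A$.  For the rank theorem one should read $R=A=\K$, a field of characteristic other than $2$; the extra generality is used only in Section~\ref{sec:abstract}.  Write $\e_v$ for the unit vectors of $R^V$.  The vectors of an edge are
$$
\x(e):=\sum_{\text{ends }(v,e)}\tau(v,e)\,\e_v\ \in R^V,
\qquad
\z(e):=\big(\phi(e),\x(e)\big)\ \in A\times R^V.
$$
Let $L(S)$ be the $R$-span of $\z(S):=\{\z(e):e\in S\}$.

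We first show that each sign circuit gives a relation among these vectors.

\begin{lem}\label{L:circuit}
For every sign circuit $C$ there are coefficients $c_e\in\{\pm1,\pm2\}$ such that
$$
\sum_{e\in C}c_e\,\z(e)=(\phi(C),\0).
$$
\end{lem}

\begin{proof}
For a loose edge take $c_e=1$.  Otherwise let $c_e$ be the sum of the $a_i$ over the occurrences of $e$ in the circuit walk.  The gain coordinate is then $\phi(C)$ by definition.  For $1\le i\le l$, Equation \eqref{E:gain} gives
$$
a_i\,\x(e_i)=s_i\e_{u_i}-s_{i-1}\e_{u_{i-1}},
$$
and these terms add up to $s_l\e_{u_l}-\e_{u_0}$.  That is zero for a positive closed walk.  For the other kind of walk it is cancelled by $a_0\x(e_0)=\e_{u_0}$ and $a_{l+1}\x(e_{l+1})=-s_l\e_{u_l}$.

An edge that occurs once has $c_e=\pm1$.  Suppose $e$ occurs twice, first as $e_i$ and then as $e_{j+1}$.  In between, the walk goes to a negative circle, around it, and back by the same path.  Hence $u_j=u_i$ and $s_j=-s_i$, so $a_{j+1}=a_i$ and $c_e=\pm2$.
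\end{proof}

Next we find an independent set to which these relations reduce all of $S$.

\begin{lem}\label{L:tree}
Every $S\subseteq E$ has a subset $B$ of size $n-b(S)$ such that
\begin{enumerate}[{\rm(a)}]
\item the vectors $\x(e)$, $e\in B$, are linearly independent;
\item each $e\in S\setm B$ belongs to a sign circuit contained in $B+e$.
\end{enumerate}
\end{lem}

\begin{proof}
Loose edges satisfy (b) trivially, and different components use different coordinates.  So we may assume that $(V,S)$ is connected and has no loose edges.  Choose a rooted spanning tree $T$, and let $\zeta(v)$ be the sign of the path in $T$ from the root to $v$.  For $e\in S\setm T$, let $D_e$ be the unique circle or half edge in $T+e$.  If $e$ is a link or loop with endpoints $v,w$, then $\zeta(v)\s(e)\zeta(w)$ equals $1$ for $e\in T$ and $\s(D_e)$ for $e\in S\setm T$.

If no $D_e$ is negative, then $S$ has no half edge and $\s(e)=\zeta(v)\zeta(w)$ throughout $S$, so every circle is positive and $b(S)=1$.  In that case put $B:=T$.  Otherwise $b(S)=0$, and we put $B:=T+f$ for one edge $f$ with $D_f$ negative.  Either way $|B|=n-b(S)$.

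(a) The linear form $\e_v\mapsto\zeta(v)$ sends $\x(e)$ to $\pm[1-\zeta(v)\s(e)\zeta(w)]$ for a link or loop, and to $\pm1$ for a half edge.  It therefore vanishes on $\x(T)$ and is $\pm1$ or $\pm2$ on $\x(f)$.  So a linear relation on $\x(B)$ involves only edges of $T$.  Removing leaves one at a time shows that all its coefficients are zero.

(b) If $D_e$ is positive, it is the required circuit.  If not, $D_e$ and $D_f$ are both negative figures.  Each meets $T$ in a path, possibly a single vertex, and two paths in a tree intersect in a path or not at all.  If the figures share at most one vertex, then together with the shortest path between them in $T$ they form a handcuff.  If they share a path of positive length, their symmetric difference is a circle through $e$, of sign $\s(D_e)\s(D_f)=+1$.
\end{proof}

Let $N(S)\subseteq A\times\{\0\}$ be the span of the vectors $(\phi(C),\0)$, where $C$ ranges over all sign circuits in $S$.  By definition, $N(S)$ is zero exactly when $\delta(S)=0$.

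\begin{prop}\label{P:span}
For $S$ and $B$ as in Lemma~\ref{L:tree},
$$
L(S)=L(B)\oplus N(S).
$$
\end{prop}

\begin{proof}
Lemma~\ref{L:circuit} shows that $N(S)\subseteq L(S)$.  For $e\in S\setm B$, apply that lemma to the circuit in Lemma~\ref{L:tree}(b) and divide by $c_e$; this gives $\z(e)\in L(B)+N(S)$.  The sum is direct because, by Lemma~\ref{L:tree}(a), $L(B)$ meets $A\times\{\0\}$ only in zero.
\end{proof}

\section{Matroid: rank}\label{sec:rank}

\begin{defn}
For $S\subseteq E_\infty$, put $\rk_\Ups(S):=n-b(S)+\delta(S)$.
\end{defn}

\begin{thm}[Anderson, Su, and Zaslavsky {\cite[Theorem 4.2]{ASZ}}]\label{T:rank}
Let the gains of\/ $\Ups$ lie in a field\/ $\K$ of characteristic other than $2$.  Then
$$
\dim\operatorname{span}\z(S)=\rk_\Ups(S)\qquad\text{for all }S\subseteq E_\infty.
$$
In particular, $\rk_\Ups$ is the rank function of a matroid on $E_\infty$, and $\z$ represents that matroid over $\K$.
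\end{thm}

\begin{proof}
Take $R=A=\K$ in Proposition~\ref{P:span}.  Lemma~\ref{L:tree} gives $\dim L(B)=|B|=n-b(S)$.  Since $N(S)$ is a subspace of the line $\K\times\{\0\}$, its dimension is $\delta(S)$.
\end{proof}

This completes the proof of the main theorem.  Two special choices of gains now yield the frame matroid.

\begin{cor}[Zaslavsky \cite{SG}]\label{C:frame}
The function $r(S):=n-b(S)$ is the rank function of a matroid on $E$, represented by $\x$ over every field of characteristic other than $2$.  For $e\notin S$, we have $r(S+e)=r(S)$ if and only if $e$ belongs to a sign circuit contained in $S+e$.
\end{cor}

\begin{proof}
For the first statement, give all edges gain $0$.  For the second, work over $\bbQ$, giving $e$ gain $1$ and all other edges gain $0$.  Then $\z(e)\notin L(S)$, so Theorem~\ref{T:rank} gives $r(S+e)+\delta(S+e)=r(S)+1$.  By Lemma~\ref{L:circuit}, the non-neutral sign circuits are exactly those that contain $e$.
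\end{proof}

\section{The hyperplane model}\label{sec:hyperplanes}

We return to the question in the introduction, with gains in $\K$.  The equation of an edge $e$, in the unknown $\y\in\K^V$, is $\x(e)\cdot\y=-\phi(e)$.  The next statement is the affine content of \cite[Theorem 10.1]{ASZ}.

\begin{cor}
The equations of the edges in $S\subseteq E$ have a common solution if and only if $S$ is hyperbalanced.  The solutions then form an affine subspace of dimension $b(S)$.
\end{cor}

\begin{proof}
The coefficient matrix has rank $n-b(S)$ by Corollary~\ref{C:frame}.  The augmented matrix has rank $n-b(S)+\delta(S)$ by Theorem~\ref{T:rank}.
\end{proof}

\section{Abstract abelian gains}\label{sec:abstract}

The function $\rk_\Ups$ makes sense for gains in any abelian group $\fG$, and \cite[Theorem 11.1]{ASZ} asserts that it is always a matroid rank function.  One hypothesis must be added, namely that $\fG$ has no element of order $2$.  Walsh works under this hypothesis \cite[Section 5.2]{Walsh}, and he proves a related necessity theorem for finite groups \cite[Theorem 1.2]{Walsh}.  Our check of the axioms follows the outline in \cite{ASZ}, with Proposition~\ref{P:span} in place of gain switching.

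\begin{thm}\label{T:abstract}
If the abelian gain group $\fG$ has no element of order $2$, then $\rk_\Ups$ is a matroid rank function on $E_\infty$.
\end{thm}

\begin{proof}
Replacing $\fG$ by $\fG\oplus\bbZ$ if necessary, we can give $e_\infty$ a nonzero gain and count it among the loose edges.  Take $R=\bbZ[\frac12]$ and $A=\fG\otimes_\bbZ R$.  The kernel of $\fG\to A$ consists of the elements killed by a power of $2$, so it is zero and we may regard the gains as lying in $A$.  Proposition~\ref{P:span} and Lemma~\ref{L:tree}(a) give $N(S)=L(S)\cap(A\times\{\0\})$.  Thus $L(S)$ determines $\delta(S)$.

We verify Whitney's rank axioms \cite{Whitney} for $\rk_\Ups=r+\delta$.  For $e,f\notin S$ they are:
\begin{enumerate}[\quad({R}1)]
\item $\rk_\Ups(\varnothing)=0$.
\item $\rk_\Ups(S+e)-\rk_\Ups(S)$ is $0$ or $1$.
\item If $\rk_\Ups(S+e)=\rk_\Ups(S+f)=\rk_\Ups(S)$, then $\rk_\Ups(S+e+f)=\rk_\Ups(S)$.
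\end{enumerate}

The first is clear.  For the second, adding $e$ raises each of $r$ and $\delta$ by $0$ or $1$.  If it raises $\delta$, then $e$ lies in a sign circuit in $S+e$, so $r$ is unchanged by Corollary~\ref{C:frame}.

Under the hypothesis of (R3), both $r$ and $\delta$ are constant on the three sets $S$, $S+e$, $S+f$.  Since $r$ is a matroid rank function, $r(S+e+f)=r(S)$.  If $\delta(S)=1$ we are done.  If $\delta(S)=0$, Corollary~\ref{C:frame} puts $e$ in a sign circuit in $S+e$, which is neutral because $\delta(S+e)=0$.  Lemma~\ref{L:circuit} then gives $\z(e)\in L(S)$, and likewise $\z(f)\in L(S)$.  Hence $L(S+e+f)=L(S)$, so $\delta(S+e+f)=0$.
\end{proof}

The conclusion fails for every other abelian group.

\begin{exam}[An Element of Order Two]
Let $g\in\fG$ have order $2$.  Take two vertices, with a negative loop $p$ at one and a negative loop $q$ at the other, both of gain $0$.  Join the vertices by positive links $e$ and $f$, of gains $0$ and $g$.  There are three sign circuits.  The handcuffs $\{p,e,q\}$ and $\{p,f,q\}$ have gains $0$ and $\pm2g=0$, while the circle $\{e,f\}$ has gain $\pm g\ne0$.  For $S=\{p,q\}$ it follows that
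$$
\rk_\Ups(S)=\rk_\Ups(S+e)=\rk_\Ups(S+f)=2,\qquad \rk_\Ups(S+e+f)=3,
$$
which violates (R3).
\end{exam}

\end{document}
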